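\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm,fullpage}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\newcommand{\eps}{\epsilon}
\newcommand{\hi}{h_\infty}
\newcommand{\cm}{c_{\max}}

\title{Global Dynamics of a Closed-Cell Calcium Model:\\ A Sharp Threshold and at Most Two Limit Cycles}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Models of intracellular calcium combine steep switches with fluxes of very different sizes, and so give rise to singular perturbation problems. For a planar closed-cell model of this kind, Jelbart, Pages, Kirk, Sneyd and Wechselberger constructed a relaxation cycle, assuming a single unstable equilibrium and parameters fixed away from the onset of oscillations. We remove these assumptions. Uniformly on any compact set of positive parameters, and for small values of the perturbation parameter $\eps$, we prove that the model has at most two periodic orbits in the whole physiological quadrant. The bound is attained, and it holds throughout the complete and incomplete canard explosions. For an explicit function $\Theta$ of the parameters, there is no periodic orbit if $\Theta\le1-C\sqrt\eps$, and there is exactly one, attracting almost every point, if $\Theta\ge1+C\sqrt\eps$. We also show that the known rate $\eps^{1/3}$ of convergence to the singular cycle is optimal, and that the logarithm of the Floquet multiplier is asymptotic to $-\kappa/\eps$ with an explicit $\kappa$. This corrects a previously stated bound of order $\eps^{-2}$. The proofs rest on an exact transformation of the model to Li\'enard form.
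\end{abstract}

\noindent\textbf{Key words.} intracellular calcium dynamics, multiple time-scales, relaxation oscillations, canard explosion, Li\'enard systems, limit cycles

\smallskip
\noindent\textbf{AMS subject classifications.} 34C07, 34C26, 34E15, 34E17, 92C37

\section{Introduction}

Oscillations in cells are produced by processes whose rates differ by orders of magnitude, and which are switched on and off as concentrations change. Geometric singular perturbation theory and the blow-up method \cite{DR96,KSa,KSb} are well suited to constructing periodic orbits in such systems: one identifies a singular cycle and shows that it persists. It is harder to show that nothing else happens, especially near the parameter values at which oscillations are born. There, cycles of all amplitudes occur in a very narrow parameter range, and local results about individual singular cycles do not add up to a global count.

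Jelbart, Pages, Kirk, Sneyd and Wechselberger \cite{J} carried out the construction for a closed-cell version of the calcium model of Sneyd et al.\ \cite{S}. They assume that the reduced problem has exactly one equilibrium, which is unstable and lies on the repelling branch of the critical manifold. Their main theorem gives an attracting relaxation cycle which is $O(\eps^{1/3})$-close to a singular cycle and unique in any fixed ball. They also found numerical evidence for complete and incomplete canard explosions, and left their rigorous treatment open. Subsequent work \cite{RJKS} concerns broad-spike oscillations in an open-cell model. We know of no stronger result for the closed-cell model than that of \cite{J}.

The classical description of canard explosions \cite{DDR,DR96,KSb} does not settle the problem. The repelling branch is unbounded in the relevant scaling regime and loses normal hyperbolicity at infinity, as in the autocatalator \cite{GS,Ku}, and it may carry further equilibria, as in \cite{DW}. Global bounds are known for some other families. Closest in spirit is the theorem of Chen, Chen and Xiao \cite{CCX} that slow-fast quintic Li\'enard systems have at most two limit cycles; see also the preprint \cite{O}, which requires no time-scale separation. These results concern polynomial damping and a linear restoring force, and do not apply here.

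In this article we count the periodic orbits of the calcium model with no hypothesis on its twelve parameters other than positivity. There are at most two, and outside a window of width $O(\sqrt\eps)$ about an explicit threshold we determine the exact number (Theorem~\ref{thm:count}). We also obtain sharp asymptotics for the relaxation cycle (Theorem~\ref{thm:asym}).

Section~\ref{sec:method} outlines the argument and Section~\ref{sec:model} recalls the model. In Section~\ref{sec:lienard} we derive its Li\'enard form. Section~\ref{sec:analysis} treats the scaling regimes and states the main results, and Section~\ref{sec:disc} concludes. The proofs of the theorems are given in Appendix~\ref{app:A} for parameters away from the threshold, and in Appendix~\ref{app:B} for parameters near it.

\section{Outline of the method}\label{sec:method}

The argument has four steps.
\begin{enumerate}
\item[(I)] \emph{Pass to Li\'enard form.} The calcium equation is a fractional linear function of the gating variable. A transformation of the type used by Cherkas \cite{Ch} therefore gives $\dot x=y-F(x)$, $\dot y=-\delta g(x)$ exactly, with $\delta=\sqrt\eps$. The graph of $F$ has two folds, the second of which escapes to infinity as $\eps\to0$.
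\item[(II)] \emph{Find the sign of the slow divergence integral.} This integral \cite{DDR,DR96} governs the stability of canard cycles. A polynomial identity shows that it has at most one positive zero.
\item[(III)] \emph{Compare orbits.} Small cycles are treated by a comparison and scaling argument modelled on Coppel's uniqueness theorem \cite{Co}. For the others we differentiate the return map twice, using the monotonicity of $F'/g$ as in Zhang's theorem \cite{Z} where normal hyperbolicity is lost.
\item[(IV)] \emph{Count.} The periodic orbits are nested, and the stability information from (III) leaves room for only two. A similar division into small and large cycles is used in \cite{CCX}.
\end{enumerate}

Two results from singular perturbation theory are quoted without proof. One is the exit point from a regular fold, used only for Theorem~\ref{thm:asym}. The other is the cyclicity of a slow-fast Hopf point of codimension two, used only near a parameter set of codimension two. Both are stated where they are applied.

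\section{The model}\label{sec:model}

Let $c$ be the cytosolic calcium concentration and $h$ the gating variable of the IP$_3$ receptors. The singular perturbation problem derived in \cite[Section 4]{J} can be written, without truncation, as
\begin{equation}\label{model}
\frac{dh}{dt}=\frac{c^4+\eps^2}{\tau}\,\big(\hi(c)-h\big),\qquad
\frac{dc}{dt}=\frac{A(1-c/c_*)\,c^4h}{n(c)+mc^4h}-J(c),
\end{equation}
on the quadrant $h,c\ge0$. Here
\[
\hi=\frac{\eps^2K_h^4}{\eps^2K_h^4+c^4},\qquad
n=1+\frac{c^4(1-\hi)}{K_c^4},\qquad
J=\eps V_s\frac{c^2-\eps K\gamma^2(c_t-c)^2}{K_s^2+c^2},
\]
so that $J$ is the SERCA flux, and
\[
A=\frac{k_{\rm IPR}\gamma c_tp^2}{k_\beta K_p^2K_c^4},\qquad
m=\frac{(1+k_\beta)p^2}{k_\beta K_p^2K_c^4},\qquad c_*=\frac{\gamma c_t}{1+\gamma}.
\]
We write $\tau$ for the $\tau_{\max}$ of \cite{J}, and collect the parameters in
\[
\theta=(p,c_t,\tau,\gamma,k_{\rm IPR},k_\beta,K_p,K_c,K_h,K_s,K,V_s)\in(0,\infty)^{12}.
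\]
The results depend on the combinations
\[
C_F=\sqrt{2K}\,\gamma c_t,\qquad h_F=\frac{V_s}{2AC_F^2K_s^2},\qquad
\alpha=C_F^4,\qquad \beta=\frac{C_F^4}{K_h^4},
\]
and above all on
\begin{equation}\label{ThetaL}
\Theta=\frac1{(1+\beta)h_F},\qquad
L=1+\frac4{1+\beta}-\frac4{1+\alpha}-\frac1\beta .
\end{equation}
The fold of the critical manifold in \cite{J} lies at $(h,c)=(h_F,C_F\sqrt\eps)$, and $\Theta$ is the value of $\hi/h$ at this point.

Throughout, $\delta=\sqrt\eps$ is small and $C$ denotes positive constants independent of $\eps$. We write $U\asymp V$ if $V/C\le U\le CV$. The estimates in Sections~\ref{sec:lienard}--\ref{sec:R2} are uniform for $\theta$ in compact sets.

\section{Deriving a Li\'enard system}\label{sec:lienard}

Put $a(c)=A(1-c/c_*)-mJ(c)$. This function has exactly one zero $c_\eps=c_*-O(\eps)$ in $[0,c_*]$, and
\[
\frac{dc}{dt}=\frac{ac^4h-nJ}{n+mc^4h}.
\]
Thus $c$ increases when $c\le C_F\delta/2$, where $J<0<a$, and decreases when $c\ge c_\eps$, where $a\le0<J$. Also $0<\hi<1$ for $c>0$. Every orbit in the quadrant therefore enters the interior of the forward invariant rectangle
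\[
\mathcal B=\{0\le h\le1,\ C_F\delta/2\le c\le c_\eps\}.
\]
For $0<c<c_\eps$ define
\begin{gather*}
\zeta=\frac{nJ}{ac^4},\qquad b=\frac{c^4+\eps^2}{\tau ac^4},\qquad
N=n+mc^4\zeta=\frac{nA(1-c/c_*)}{a}>0,\\
Q=\int_0^c mc^4b\,dc,\qquad R=\int_{C_F\delta}^c e^Qb\,(N-mc^4\hi)\,dc,\\
\hat F=e^Q\zeta+R,\qquad \hat g=e^{2Q}bN(\zeta-\hi).
\end{gather*}

\begin{proposition}\label{prop:lienard}
In the coordinates $x=c/(C_F\delta)$ and $y=e^{Q(c)}h+R(c)$, and after a positive change of time, system \eqref{model} on $\{h\ge0,\ 0<c<c_\eps\}$ becomes
\begin{equation}\label{lienard}
\dot x=y-F(x),\qquad \dot y=-\delta g(x),
\end{equation}
where $F(x)=\hat F(c)$ and $g(x)=C_F\,\hat g(c)$.
\end{proposition}

\begin{proof}
Multiply the vector field by $e^Q(n+mc^4h)/(ac^4)$. Since $n+mc^4h=N+mc^4(h-\zeta)$, this gives
\[
\dot c=e^Q(h-\zeta)=y-\hat F,\qquad \dot h=e^Qb\,(\hi-h)\big(N+mc^4(h-\zeta)\big).
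\]
Hence
\[
\dot y=e^{2Q}b\Big[(\hi-h)\big(N+mc^4(h-\zeta)\big)+\big(N+mc^4(h-\hi)\big)(h-\zeta)\Big]=-\hat g .
\]
Multiplying the vector field by $C_F\delta$ gives \eqref{lienard}.
\end{proof}

We write $f=F'$, $\phi=f/g$ and $\hat\phi=\hat F'/\hat g$, so that $\phi(x)=\delta\hat\phi(c)$. The divergence of \eqref{lienard} is $-f$.

\section{Multiple time-scale analysis}\label{sec:analysis}

As in \cite{J}, regime (R1) is $c\asymp1$ and regime (R2) is $c=O(\delta)$. The Li\'enard form allows us to describe (R1) together with the entire region between the two.

\subsection{Regime (R1) and the intermediate region}\label{sec:R1}

For $\eps=0$, system \eqref{model} has the first integral $e^{Q_0(c)}h+R_0(c)$, where
\[
Q_0(c)=\int_0^c\frac{ms^4\,ds}{\tau A(1-s/c_*)},\qquad
R_0(c)=\int_0^c\frac{e^{Q_0(s)}(1+s^4/K_c^4)}{\tau A(1-s/c_*)}\,ds .
\]
The function $R_0$ increases from $0$ to $\infty$ on $[0,c_*)$. Define $c_d$ and $\bar c$ by $R_0(c_d)=h_F$ and $R_0(\bar c)=3$. The singular cycle $\Gamma$ of \cite{J} consists of the curve $e^{Q_0}h+R_0=h_F$, $0\le c\le c_d$, and the two segments joining its endpoints to the origin. Finally, put
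\begin{equation}\label{kappa}
\kappa(c)=\frac1{\tau V_s}\Big(\frac{K_s^2c^3}3+\frac{c^5}5\Big),\qquad \Psi=\frac{\kappa'}{R_0'} .
\end{equation}

\begin{lemma}\label{lem:far}
On $\mathcal B\cap\{c\le\bar c\}$ we have $y=e^{Q_0}h+R_0+O(\delta)$. There are constants $M>2$ and $c_0>0$ such that $g>0$ for all $x\ge M$, and such that the following hold for $x\ge M$, $c\le\bar c$:
\begin{enumerate}
\item[(i)] $\zeta\asymp\eps/c^2$, $\hat g\asymp\eps/c^2$ and $\hat F'=R_0'+O(\eps/c^3)$;
\item[(ii)] $\hat\phi=\Psi/\eps+O(1/c)$ and $\hat\phi'=\Psi'/\eps+O(1/c^2)$;
\item[(iii)] $\hat\phi'>0$ for $c\le c_0$;
\item[(iv)] $f$ has exactly one zero $x_G$, located at $c\asymp\eps^{1/3}$, and changes sign there from negative to positive.
\end{enumerate}
\end{lemma}

\begin{proof}
Put $z=\eps/c^2=(C_Fx)^{-2}$ and substitute $\eps=zc^2$. For small $z_0$, the functions $\hi=O(z^2)$, $b=(1+z^2)/(\tau a)$ and $J/(zc^4)>0$ are smooth in $(c,z)\in[0,\bar c]\times[0,z_0]$. Hence $e^Q\zeta=zZ$ and $\hat g=zZ_1$, where $Z$, $Z_1$ and $R'$ are smooth positive functions of $(c,z)$.

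We have $R'=R_0'+O(z)$, and this also holds on bounded subintervals of $x\ge1/2$, where $z\asymp1$. Integration gives $R=R_0+O(\delta)$. As $Q=Q_0+O(\eps)$, the first claim follows.

Since $d/dc=\partial_c-2(z/c)\partial_z$, we obtain (i) and
\[
\hat\phi=\frac{c^2}\eps U-\frac1cV,\qquad U=\frac{R'+zZ_c}{Z_1},\qquad V=\frac{2(Z+zZ_z)}{Z_1}.
\]
The functions $U,V$ are smooth and positive for small $z_0$. At $z=0$ we have $UR_0'=(K_s^2+c^2)/(\tau V_s)$, so $c^2U(c,0)=\Psi(c)$. Moreover
\[
\hat\phi'=\frac c\eps\,(2U+cU_c-2zU_z)+\frac1{c^2}\,(V-cV_c+2zV_z).
\]
This proves (ii) and, for small $c_0,z_0$, also (iii). The function $\hat\phi$ is negative at $x=M$ and positive at $c=\bar c$, and its zeros satisfy $c^3\asymp\eps$. So (iv) follows from (iii). On $[\bar c,c_\eps)$ we have $\zeta\ge\eps/C>\hi$, so $g>0$ there too.
\end{proof}

\subsection{Regime (R2)}\label{sec:R2}

On compact subsets of $x>0$, the functions $F$ and $g$ are analytic in $(x,\delta,\theta)$ up to and including $\delta=0$, where they equal
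\begin{equation}\label{F0g0}
F_0=h_F\Big(\frac2{x^2}-\frac1{x^4}\Big),\qquad
g_0=\frac{C_F}{A\tau}\Big(1+\frac1{\alpha x^4}\Big)\Big(F_0-\frac1{1+\beta x^4}\Big).
\end{equation}
We set $f_0=F_0'$ and $\phi_0=f_0/g_0$. The function $F$ has a nondegenerate maximum at $x_F=1+O(\delta)$. By Lemma~\ref{lem:far}, for $x\ge1/2$ and $c\le\bar c$,
\[
f>0\ \text{ for }x<x_F,\qquad f<0\ \text{ for }x_F<x<x_G,\qquad f>0\ \text{ for }x>x_G .
\]

Equilibria correspond to zeros of $g$. They are finite in number and lie in $1/2<x<M$. Let $q$ be the equilibrium with the least calcium concentration, and let $x_0$ be its abscissa. The last factor of $g_0$ has positive derivative on $[1/2,1]$. So $g$ has at most one zero in a fixed neighbourhood of this interval, and $g'>0$ at such a zero. Consequently every equilibrium other than $q$ has positive trace, and the trace at $q$ has the sign of $-g_F$, where
\begin{equation}\label{gF}
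g_F:=g(x_F)=g_0(1)+O(\delta),\qquad g_0(1)=\frac{C_Fh_F}{A\tau}\Big(1+\frac1\alpha\Big)(1-\Theta).
\end{equation}
If $g_F>0$, then $q$ is a hyperbolic sink.

Suppose now that $\Theta=1$, so that the fold is a canard point. Write $x=x(u)=(1+u)^{-1/2}$. Then $F_0=h_F(1-u^2)$, the function $g_0$ is a negative function times $u(u^2+u+2\beta)$, and
\[
\phi_0=-4A\tau C_F^3\,W(u),\qquad
W(u)=\frac{\sqrt{1+u}\,\big((1+u)^2+\beta\big)}{\big((1+u)^2+\alpha\big)(u^2+u+2\beta)} .
\]
If $\beta>1/8$, then $x=1$ is the only zero of $g_0$, and we put $u_s=1$. If $\beta\le1/8$, which is the case of an incomplete explosion, let $u_s$ be the least root of $u^2-u+2\beta$. Then $x_s=x(-u_s)$ is the first zero of $g_0$ beyond the fold. For $0<u<u_s$ the slow divergence integral is
\[
I(u)=\int_{x(u)}^{x(-u)}\phi_0f_0\,dx=-8A\tau C_F^3h_F\int_0^u v\,\big(W(v)-W(-v)\big)\,dv .
\]
When $\beta>1/8$ it extends continuously to $u=1$.

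\begin{lemma}\label{lem:alg}
Let $\Theta=1$. For $|u|<u_s$ we have $W(u)-W(-u)=u\,\chi(u^2)\,\Phi(u^2)$, where $\chi$ and $\Phi$ are analytic, $\chi>0$, $\Phi'>0$, and $\Phi(0)$ has the sign of $L$. Consequently:
\begin{enumerate}
\item[(i)] if $L\ge0$, then $\beta>1/8$ and $I<0$ on $(0,1]$;
\item[(ii)] if $\beta>1/8$ and $I(u)=0$ with $0<u<1$, then $\phi_0(x(u))<\phi_0(x(-u))$;
\item[(iii)] if $\beta\le1/8$, then $I>0$ on $(0,u_s)$.
\end{enumerate}
\end{lemma}

\begin{proof}
Let $\sigma=\sqrt{1-u^2}$, so that $(1+\sigma+u)^2=2(1+\sigma)(1+u)$. Up to a positive, even, analytic factor, $W(u)$ is the product of
\begin{align*}
(1+\sigma+u)\big((1-u)^2+\alpha\big)&=(1+\sigma)(\alpha+2\sigma-\sigma^2)+u\,(\alpha-2\sigma-\sigma^2),\\
\big((1+u)^2+\beta\big)(u^2-u+2\beta)&=2\beta(1+\beta)+(3\beta-\sigma^2)(u+u^2).
\end{align*}
The odd part of this product is $uP(\sigma)$, where
\[
P=(3\beta-\sigma^2)(1+\sigma)\big(\sigma^3+\alpha(2-\sigma)\big)+2\beta(1+\beta)(\alpha-2\sigma-\sigma^2).
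\]
In particular $P(1)=2\beta(1+\beta)(1+\alpha)L$. Expanding gives
\begin{align*}
P-2\sigma P'={}&\alpha\big[2\beta^2+\beta(8-3\sigma+9\sigma^2)+\sigma^2(6+5\sigma-7\sigma^2)\big]+\beta\sigma(4+6\sigma)(1-\sigma^2)\\
&+\sigma(4\beta^2-11\beta\sigma^2+9\sigma^4)+\sigma^2(6\beta^2-15\beta\sigma^2+11\sigma^4).
\end{align*}
This is positive for $0<\sigma\le1$, because both quadratic forms in $(\beta,\sigma^2)$ on the second line are positive definite. So $P(\sigma)/\sqrt\sigma$ has negative derivative in $\sigma$, and we take it as $\Phi(u^2)$.

If $\beta\le1/8$, then $L<1+4-8<0$. If $L\ge0$, then $\Phi>0$ on $(0,1)$. This gives (i). In (ii), $\Phi$ must change sign in $(0,u^2)$, so $\Phi(u^2)>0$. In (iii), $W(-u)\to\infty$ as $u\uparrow u_s$, so $\Phi<0$ throughout.
\end{proof}

\subsection{Number of periodic orbits and asymptotics of the relaxation cycle}

We can now state the main results.

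\begin{theorem}\label{thm:count}
Let $\mathcal K\subset(0,\infty)^{12}$ be compact. There are $\eps_0,C_0>0$ such that, for all $\theta\in\mathcal K$ and $0<\eps<\eps_0$, system \eqref{model} has the following properties in the quadrant $h,c\ge0$.
\begin{enumerate}
\item[(i)] There are at most two periodic orbits. If $L>0$ on $\mathcal K$, there is at most one.
\item[(ii)] If the trace at $q$ is positive, and in particular if $\Theta\ge1+C_0\sqrt\eps$, there is exactly one periodic orbit. It attracts Lebesgue almost every point.
\item[(iii)] If $\Theta\le1-C_0\sqrt\eps$, there is no periodic orbit, and $q$ attracts almost every point.
\end{enumerate}
If $q$ is the only equilibrium, the convergence in (ii) and (iii) holds for every point other than $q$.

The bound two is attained. If $\Theta=1$ and $L<0$ at some $\theta$, then for every small $\eps$ there is an open interval of values of $p$, within $O(\sqrt\eps)$ of the given one, for which there are exactly two periodic orbits.
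\end{theorem}

Let $-\Omega_0=-2.338\ldots$ be the first zero of the Airy function $\mathrm{Ai}$.

\begin{theorem}\label{thm:asym}
Fix $\theta$ with $\Theta>1$. Let $\Gamma_\eps$ be the unique periodic orbit, $\cm$ its maximal calcium concentration and $\mu_\eps$ its nontrivial Floquet multiplier. As $\eps\to0$,
\begin{gather}
\cm=c_d+\frac{\Omega_0}{R_0'(c_d)}\Big(\frac{g_0(1)^2}{4h_F}\Big)^{1/3}\eps^{1/3}+o(\eps^{1/3}),\label{peak}\\
\log\mu_\eps=-\frac{\kappa(\cm)}\eps+O(\eps^{-1/2}).\label{floquet}
\end{gather}
In particular $\eps\log\mu_\eps\to-\kappa(c_d)$. The Hausdorff distance satisfies $d_H(\Gamma_\eps,\Gamma)\asymp\eps^{1/3}$.
\end{theorem}

The hypothesis of \cite[Assumption 5.1]{J} implies $g_0(1)<0$, that is, $\Theta>1$. Both theorems therefore cover the parameter region treated there.

\begin{remark}
The main theorem of \cite{J} asserts a Floquet exponent bounded above by a negative multiple of $\eps^{-2}$. By \eqref{floquet} this is false for $\log\mu_\eps$. It remains false after division by the period, measured on any of the four time-scales of \cite{J}. Indeed, the slowest of these is $\eps^2t$, and the period is at least $\eps^{-2}/C$ because $dh/dt\le C\eps^2$. The orbit does spend a time of order $\eps^{-2}$ near the attracting branch in (R2), but the rate of attraction there is only of order $\eps^{3/2}$. Most of the contraction occurs during the decay of the spike.
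\end{remark}

\begin{remark}
For the parameter values of \cite{J}, the smaller root of $\Theta=1$ is $c_t\approx0.98$ when $p=0.015$, and $c_t\approx0.63$ when $p=0.025$. The Hopf bifurcations computed there for $\eps=0.0025$ lie at $c_t\approx0.96$ and $c_t\approx0.63$. Since $4/(1+\beta)-1/\beta\le1$, we have $L<0$ whenever $\alpha<1$. Here $\alpha\approx0.21c_t^4$, so both onsets belong to the case in which two periodic orbits occur. This agrees with the subcriticality observed in \cite{J}.
\end{remark}

\section{Discussion and Conclusion}\label{sec:disc}

For small $\eps$, the single number $\Theta$ decides whether the closed-cell model oscillates, except in a window of width $O(\sqrt\eps)$. Additional equilibria on the repelling branch have no effect on this alternative. Inside the window at most two periodic orbits coexist, whether the canard explosion is complete or incomplete, and even when the singular Hopf bifurcation is degenerate.

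The Li\'enard form explains why a global result is within reach. The variable $y$ is slow in both scaling regimes, and the degenerate corner of the singular cycle, which requires a second blow-up in \cite{J}, is controlled by the inequality $\hat\phi'>0$.

Our value of $\eps_0$ is not explicit, so the theorems make no assertion about the physiological value $\eps=0.0025$. Nor have we located the folds of cycles and homoclinic bifurcations within the window. The arguments are planar. For the open-cell model with a small membrane flux they describe the layer problem, and the slow evolution of $c_t$ remains to be analysed.

\appendix

\section{Proofs away from the threshold}\label{app:A}

By compactness, it suffices to prove the uniform statements for large $j$ along an arbitrary sequence $(\eps_j,\theta_j)\to(0,\theta)$. We suppress $j$ and pass to subsequences freely. In limits and case distinctions, the quantities $\Theta,L,\beta,F_0,\ldots$ are evaluated at the limit $\theta$. In estimates with an explicit $\eps$-dependent error they are evaluated at $\theta_j$.

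\subsection{Arcs and caps}

An \emph{upper arc} is a maximal orbit segment of \eqref{lienard} in $y>F(x)$, and a \emph{lower arc} is one in $y<F(x)$. Upper arcs run to the right and lower arcs to the left. On them, $w_+=y-F$ and $w_-=F-y$ respectively are positive functions of $x$ satisfying
\begin{equation}\label{arc}
w_\pm'=\mp f-\frac{\delta g}{w_\pm},\qquad\text{and hence}\qquad
\Big|\Big(\sqrt{w_\pm^2+\delta}\Big)'\Big|\le|f|+\sqrt\delta\,|g| .
\end{equation}
An upper arc turns into a lower arc at a \emph{right tip} $x=r$, where $g(r)>0$. The reverse happens at a \emph{left tip} $x=l$, where $g(l)<0$.

Vertical half-lines starting on $y=F(x)$ are transversals, so a periodic orbit meets each at most once. It therefore consists of one upper and one lower arc. Its maximal value of $y$ is attained where $g=0$, hence in $x<M$. By Lemma~\ref{lem:far} it lies in $y\le2$, and so in $c<\bar c$. All arcs considered below lie on or inside a periodic orbit, and thus in $\mathcal B\cap\{c<\bar c\}$.

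In this region $g=O(x^{-2})$. Integrating $(w_+^2)'=-2fw_+-2\delta g$ from a tip gives
\begin{equation}\label{upper}
w_+\le C\sqrt\delta\quad\text{on }[l,x_F],\quad\text{and also on }[x_F,r]\text{ if }r\le x_G .
\end{equation}
Next, fix $c_1>0$. On an upper arc whose right tip lies at $\cm>c_1$,
\begin{equation}\label{spike}
y=R_0(\cm)+O(\delta)\qquad\text{for }c\ge c_1 .
\end{equation}
Indeed, $w_+$ decreases there, $dy/dc=O(\eps/w_+)$ and $|dy/dc|\le|dw_+/dc|$. So $y$ changes by $O(\delta)$ while $w_+\ge\delta$, and by at most $\delta$ afterwards. At the tip, $y=\hat F=R_0+O(\delta)$.

\begin{lemma}\label{lem:lower}
Consider lower arcs starting at right tips $r\to\bar r\in(1,\infty]$. Put $\bar y=F_0(\bar r)$, with $F_0(\infty)=0$, and let $\bar l<1$ solve $F_0(\bar l)=\bar y$. The arcs eventually extend over each compact subinterval of $(\bar l,\bar r)$, and $y\to\bar y$ uniformly there. If $\Theta\ge1$, they end at left tips $l\to\bar l$.
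\end{lemma}

\begin{proof}
Let $\bar r<\infty$. On a fixed short interval to the left of $r$ we have $f\le-2\vartheta$ for some $\vartheta>0$, and $g\ge-C(r-x)$. The arc starts above the line $w_-=\vartheta(r-x)$. On this line $w_-'\le-2\vartheta+C\delta/\vartheta<-\vartheta$, so the arc cannot meet it as $x$ decreases. With \eqref{arc} we obtain
\[
\vartheta(r-x)\le w_-\le C(r-x+\sqrt\delta).
\]
Wherever $w_-$ is bounded below, $y'=\delta g/w_-=O(\delta)$. So $y$ converges to a constant on compact subsets of the interior of this interval, and the two bounds show that the constant is $\bar y$.

Let $\bar r=\infty$. Since $g>0$ for $x\ge M$, the arc reaches $x=M$, and $y$ is increasing in $x$ there. For fixed $\xi'>\xi\ge M$ we get $-C\delta\le y(\xi)\le y(\xi')\le F_0(\xi')+o(1)$. Hence $y(\xi)\to0$.

In both cases the estimate $y'=O(\delta)$ propagates the convergence to the left as long as $F_0>\bar y$. If $\Theta\ge1$, then $g<0$ up to a point beyond $\bar l$, so $y$ increases with time there. As $y<F$ on the arc, it ends at a tip $l\to\bar l$.
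\end{proof}

\begin{lemma}\label{lem:nested}
Every periodic orbit satisfies $l<x_F<r$ and encloses $q$. In particular, the periodic orbits are nested.
\end{lemma}

\begin{proof}
By Bendixson's criterion, $(l,r)$ contains $x_F$ or $x_G$. In the second case it also contains $x_F$, by Lemma~\ref{lem:lower}. Since $g(l)<0<g(r)$, it follows that $l<x_0<r$.
\end{proof}

\begin{lemma}\label{lem:ae}
For almost every point of the quadrant, the $\omega$-limit set is a periodic orbit or contains an equilibrium with nonpositive trace.
\end{lemma}

\begin{proof}
It suffices to consider points of $\mathcal B$. Let $\varphi_t$ be the flow of \eqref{model}, and take a point for which the conclusion fails. By the Poincar\'e--Bendixson theorem, its $\omega$-limit set consists of equilibria with positive trace and orbits connecting them. Every invariant probability measure on this set is carried by the equilibria. The time averages of the divergence therefore have a positive lower limit, and $\det D\varphi_t\to\infty$ at the point. But $\int_{\mathcal B}\det D\varphi_t$ is at most the area of $\mathcal B$. By Fatou's lemma, such points form a null set.
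\end{proof}

Suppose that both arcs adjacent to a tip extend to $x=\xi$. The \emph{cap} cut at $\xi$ is the orbit segment that runs from $x=\xi$ through the tip and back. Its divergence integral is
\[
D(\xi)=-\int f\,\Big(\frac1{w_+}+\frac1{w_-}\Big)\,dx .
\]
Here and below, integrals over a cap are taken over its $x$-range from left to right. Let $S=w_++w_-$, so that $S'=-\delta g\,(1/w_++1/w_-)$. If $g\neq0$ on the cap, then
\begin{equation}\label{cap}
\delta D(\xi)=\int\phi\,S'\,dx=\pm\phi(\xi)S(\xi)-\int\phi'S\,dx,
\end{equation}
with the upper sign for a left cap and the lower sign for a right cap. The logarithm of the multiplier of a periodic orbit is the sum of the divergence integrals of its two caps.

\subsection{The case $\Theta<1$}\label{sec:below}

Here $x_0$ tends to a limit less than $1$, and $g>0$ on $(x_0,x_F]$. On the upper arc of a periodic orbit, Lemma~\ref{lem:nested} and \eqref{upper} would give
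\[
F(x_F)<y(x_F)<y(x_0)\le F(x_0)+C\sqrt\delta .
\]
This is impossible for small $\delta$, so there is no periodic orbit.

\subsection{The case $\Theta>1$: proof of Theorem \ref{thm:asym}}\label{sec:above}

All equilibria have positive trace, so a periodic orbit exists by Lemma~\ref{lem:ae}. We derive the estimates for an arbitrary periodic orbit, and deduce uniqueness from them.

\emph{The upper arc.} Choose a small $\rho>0$ with $g_0<0$ on $[1/2,1+2\rho]$. Then $r>1+2\rho$, and Lemma~\ref{lem:lower} gives $l\to\bar l<1$. On the upper arc $y$ increases up to $x=1+\rho$. By \eqref{arc} and \eqref{upper},
\[
F(x_F)-F(x)\le w_+\le C(x-x_F+\sqrt\delta)\qquad\text{on }[x_F,1+\rho].
\]
As in Lemma~\ref{lem:lower}, it follows that $y_*:=y(1+\rho)\to h_F$.

For $x\ge1+\rho$ and $c\le c_d/2$ we have $F\le h_F-1/C$, by \eqref{F0g0} and Lemma~\ref{lem:far}. While $w_+$ is bounded below, $y'=O(\delta x^{-2})$. So the arc crosses this whole region with $y=y_*+O(\delta)$. Together with \eqref{spike}, this gives
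\begin{equation}\label{top}
y=y_*+O(\delta)=R_0(\cm)+O(\delta)\qquad\text{on the upper arc for }x\ge1+\rho .
\end{equation}
In particular $\cm\to c_d$.

\emph{The multiplier.} The left cap cut at $1+\rho$ contributes $O(1/\delta)$, by \eqref{cap}. The strip $1+\rho\le x\le M$ contributes $O(1)$, since both $w_\pm$ are bounded below there. On the lower arc $0<h<\zeta$, so for $x\ge M$,
\[
S=R_0(\cm)-R_0(c)+O(\delta+\eps/c^2).
\]
Insert this and Lemma~\ref{lem:far}(ii) into \eqref{cap} for the right cap cut at $M$. Since $\Psi'=O(c)$ and the cap begins at $c\asymp\delta$, we obtain
\[
D(M)=-\frac1\eps\int_0^{\cm}\Psi'(c)\big(R_0(\cm)-R_0(c)\big)\,dc+O(1/\delta)
=-\frac{\kappa(\cm)}\eps+O(1/\delta).
\]
This proves \eqref{floquet}.

\emph{Uniqueness.} Every periodic orbit is thus hyperbolic and attracting. It encloses all equilibria, because $l<x_0$ and $r>M$. Two such orbits would bound an annulus without equilibria. The Poincar\'e--Bendixson theorem in backward time would give a periodic orbit in this annulus which is not attracting. So there is exactly one.

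\emph{The peak.} Now keep $\theta$ fixed. We use the fold theorem \cite[Section 2]{KSa}, \cite{MR} in the following form. Suppose that in a smooth system \eqref{lienard} we have $F_0(x)=h_F-k(x-1)^2+O((x-1)^3)$ with $k>0$, and $g_0(1)<0$. Then an orbit arriving along the attracting branch crosses $x=1+\rho$ at
\[
y=h_F+\Omega_0\big(g_0(1)^2/k\big)^{1/3}\delta^{2/3}+o(\delta^{2/3}).
\]
It applies by \eqref{upper}, with $k=4h_F$. Now \eqref{top} gives \eqref{peak}.

\emph{The Hausdorff distance.} The lower bound follows from \eqref{peak}. By \eqref{top}, the upper arc beyond $1+\rho$ satisfies $e^{Q_0}h+R_0=h_F+O(\eps^{1/3})$. So it is within Hausdorff distance $O(\eps^{1/3})$ of the curved side of $\Gamma$. On the rest of the orbit, either $c=O(\delta)$ or $h<\zeta\le C\eps/c^2$. Hence $\min(h,c)\le C\eps^{1/3}$, while $h\le y_*+O(\delta)$ and $c\le\cm$. This connected part therefore lies within $O(\eps^{1/3})$ of the two straight sides of $\Gamma$, and it joins points within $O(\eps^{1/3})$ of their outer ends. The upper bound follows. \qed

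\section{Onset of oscillations}\label{app:B}

In Sections~\ref{sec:none}--\ref{sec:large} the limiting parameter satisfies $\Theta=1$. Then $x_0\to1$ and $g_F\to0$, at unrestricted rates. Fix a small $\rho>0$ such that $g_0'>0$ on $[1-3\rho,1+3\rho]$. Call a periodic orbit \emph{small} if $r\le1+3\rho$, and \emph{large} otherwise.

For large orbits, Lemma~\ref{lem:lower} gives $\bar l^{-2}+\bar r^{-2}=2$, and so $l<1-2\rho$ if $\rho$ is small. For small orbits, $w_-'\ge f$ on $(l,x_0)$, so $F(x_0)-F(l)\le w_-(x_0)\le C\rho$ by \eqref{arc}, with $C$ independent of $\rho$. Using \eqref{arc} again, we see that small orbits lie in any prescribed neighbourhood of the fold once $\rho$ is small enough.

\subsection{Absence of cycles below the threshold}\label{sec:none}

\begin{lemma}\label{lem:none}
If $g_F/\delta\to+\infty$, there is no periodic orbit.
\end{lemma}

\begin{proof}
On $[1/2,1+2\rho]$ the function $\omega=(g_F-g)/f$ converges in $C^1$ to $-g_0/f_0>0$. In terms of $v=(y-F)/(\delta\omega)$,
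\[
\dot x=\delta\omega v,\qquad \dot v=f\,(1-v)-\frac{g_F}\omega-\delta\omega'v^2 .
\]
Since $\dot v<0$ at $v=1$, the upper arc of a periodic orbit has $v<1$ for $x\le1+2\rho$. Crossing $[1+\rho,1+2\rho]$ would take a time at least $1/(C\delta)$. During this time $\frac d{dt}(1-v)\ge(1-v)/C+\delta$, which contradicts $0<v<1$. So the entire orbit lies in $x\le1+2\rho$, $v<1$.

Let $H(v)=-v-\log(1-v)$, and fix $k>0$ with $k\omega\ge2\omega'$. Then
\[
e^{-kx}\frac d{dt}\big(e^{kx}H\big)=\Big(f-\frac{g_F}\omega\Big)v+k\delta\omega\,vH+\delta\omega'v^2-\Big(\frac{g_F}\omega+\delta\omega'\Big)\frac{v^2}{1-v}.
\]
The function $(1-v)(H/v+1/2)$ is continuous on $v<1$, with limits $-\infty$ at $-\infty$ and $0$ at $1$. Hence $vH\le-v^2/2+Cv^2/(1-v)$. The last three terms therefore sum to at most $(C\delta-g_F/\omega)v^2/(1-v)$, which is negative for $v\ne0$.

Multiply the identity by $e^{kx}$ and integrate over a period. The left side gives zero, and so does the first term on the right, because $v\,dt=dx/(\delta\omega)$. This is a contradiction.
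\end{proof}

\subsection{Small cycles}

Near the fold, define an increasing coordinate $X$ by $F=F(x_F)-X^2$, and put $G(X)=g\,dx/dX$. With $Y=y-F(x_F)$, system \eqref{lienard} is orbitally equivalent to
\begin{equation}\label{morse}
\dot X=Y+X^2,\qquad \dot Y=-\delta G(X).
\end{equation}
Let $s=X^2$ and $E(s)=\frac12(G(X)+G(-X))$. This function is analytic in $s$, $\delta$ and $\theta$, and $E(0)$ has the sign of $g_F$. Let $\psi_l(s)$ and $\psi_r(s)$ be the values of $-\delta g/f$ to the left and right of the fold. Then
\[
\psi_r-\psi_l=\delta E(s)/\sqrt s .
\]
In the limit $s=h_Fu^2$. By Lemma~\ref{lem:alg}, the limit of $E$ is $s\,\Phi(s/h_F)$ times a positive analytic function. Hence, on a fixed interval $[0,s_0]$,
\begin{equation}\label{E}
E'>0\ \text{ if }L>0,\qquad E'<0\ \text{ if }L<0,\qquad E''>0\ \text{ if }L=0 .
\end{equation}
We choose $s_0$ small, and then $\rho$ so that small orbits lie in $s<s_0$. The following is a local version of Coppel's criterion \cite{Co}.

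\begin{lemma}\label{lem:small}
If $E\ne0$ on $(0,s_0)$, there is no small periodic orbit. Suppose that $E$ has exactly one zero $s_*$ in $(0,s_0)$ and changes sign there. Then every small periodic orbit is hyperbolic. It is attracting if the change is from negative to positive, and repelling otherwise.
\end{lemma}

\begin{proof}
Reflecting $x$ about $x_F$ and reversing time interchanges the two sides. So we may assume that $\psi_l>\psi_r$ on $(0,s_*)$ and $\psi_l<\psi_r$ on $(s_*,s_0)$, where $s_*=s_0$ is allowed. Then $g_F\le0$, that is, $x_0\ge x_F$.

The two halves of a small orbit are described by functions $w_\pm^i(s)$ on $[0,s_i]$, $i=l,r$, which satisfy
\begin{equation}\label{half}
\frac{dw_\pm^i}{ds}=\pm1-\frac{\psi_i}{w_\pm^i},\qquad w_\pm^i(s_i)=0,\qquad w_\pm^l(0)=w_\pm^r(0).
\end{equation}
It follows that the area
\[
\int_0^{s_i}(w_+^i+w_-^i)\,ds=\tfrac12\big(w_-(0)^2-w_+(0)^2\big)
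\]
is the same for both halves. The logarithm of the multiplier is $T_r-T_l$, where $T_i=\int_0^{s_i}(1/w_+^i+1/w_-^i)\,ds$.

In \eqref{half}, a larger $\psi$ gives a smaller solution forwards in $s$ and a larger solution backwards in $s$. This comparison can be started at $s=0$, where $\psi_i$ is integrable. It can also be started at a tip, where $(w^i_\pm)^2\sim2\psi_i(s_i)(s_i-s)$.

Forward comparison gives $w_\pm^l<w_\pm^r$ for $0<s<\min(s_*,s_l)$. If $s_l\le s_*$, the areas differ, which is impossible. This proves the first assertion, and shows that $s_l,s_r>s_*$. If $s_l\le s_r$, backward comparison from $s_l$ gives $w^l_\pm<w^r_\pm$ on $[s_*,s_l)$ as well, and again the areas differ. Thus $\lambda:=s_l/s_r>1$.

For $x<x_F\le x_0$ we have
\[
\frac d{dx}\log\frac{\psi_l}s=-\frac1{x_0-x}+\frac3{x_F-x}+O(1)>0
\]
if $s_0$ is small. So $\psi_l(s)/s$ is strictly decreasing in $s$. The functions $\tilde w_\pm(s)=w_\pm^l(\lambda s)/\lambda$ vanish at $s_r$, and solve the equation in \eqref{half} with $\tilde\psi(s)=\psi_l(\lambda s)/\lambda<\psi_l(s)$. Backward comparison gives $\tilde w_\pm<w_\pm^l$ on $(0,s_r]$ and $\tilde w_\pm<w_\pm^r$ on $[s_*,s_r)$. Hence $\tilde w_\pm<w_\pm^r$ on all of $(0,s_r)$. The scaling does not change $T_l$, so $T_l>T_r$.
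\end{proof}

\subsection{Large cycles}\label{sec:large}

Let $\Gamma_1$ be a large periodic orbit. We first show that its upper arc satisfies
\begin{equation}\label{floor}
w_+\ge\delta/C\qquad\text{on }[1-\rho,1+\rho].
\end{equation}
Choose $\vartheta>0$ with $g_0'+\vartheta f_0'>0$ on $[1-2\rho,1+2\rho]$. Then $g+\vartheta f$ has a single zero $x_*\to1$ in this interval. On the line $w_+=\vartheta\delta$ we have $w_+'=-(g+\vartheta f)/\vartheta$. So if $w_+<\vartheta\delta$ at a point of $[1-\rho,1+\rho]$, this inequality persists as $x$ moves away from $x_*$. On one of the two intervals $\rho\le|x-1|\le2\rho$ we then have both $0<w_+<\vartheta\delta$ and $|w_+'|\ge|g|/\vartheta-|f|\ge1/C$. This is impossible, and \eqref{floor} follows.

A \emph{loop} is an orbit segment consisting of a right cap followed by a left cap, both cut at $x_F$. We consider loops lying on or outside $\Gamma_1$, and on or inside some periodic orbit. They inherit \eqref{floor}, and Lemma~\ref{lem:lower} applies to them. A loop \emph{has a head} if $r>x_G$. We write $D_l$ and $D_r$ for the divergence integrals of its two caps.

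\begin{lemma}\label{lem:sdi}
For loops without a head, put $\bar u=1-\bar r^{-2}\in(0,1]$.
\begin{enumerate}
\item[(i)] If $\beta>1/8$, then $\delta(D_l+D_r)\to I(\bar u)$.
\item[(ii)] If $\beta\le1/8$, then $\liminf\delta(D_l+D_r)>0$.
\end{enumerate}
If $L\ge0$, every large periodic orbit, with or without a head, is hyperbolic and attracting.
\end{lemma}

\begin{proof}
By Lemma~\ref{lem:lower} and \eqref{upper}, $S\to F_0-\bar y$ boundedly on $(\bar l,\bar r)$. Integrating by parts as in \eqref{cap}, we see that a compact interval on which $g_0\ne0$ contributes $\int\phi_0f_0\,dx+o(1)$ to $\delta(D_l+D_r)$. This includes intervals ending at a tip with a finite limit. By \eqref{floor}, the strip $|x-1|\le\rho'$ contributes $O(\rho'^2)+o(1)$ for any $\rho'\le\rho$. If $\bar r=\infty$, then by Lemma~\ref{lem:far}(iii) the part $x\ge M'\ge M$ contributes between $0$ and $|\phi(M')|S(M')$, which is small for large $M'$.

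This proves (i). By Lemma~\ref{lem:alg}(iii) it also proves (ii) when $\bar r<x_s$. If $\bar r\ge x_s$, then $\delta D_r\to+\infty$, because every part of the right cap contributes positively and $\int^{x_s}\phi_0f_0\,dx$ diverges.

Let $L\ge0$. For orbits without a head the last assertion follows from (i) and Lemma~\ref{lem:alg}(i). For an orbit with a head, the part $x>x_G$ contributes negatively. On $[1+\rho',x_G]$ both $w_\pm$ exceed their values on the orbit with right tip $x_G$, so this strip contributes less than it does for that orbit. The same computation now gives $\limsup\delta(D_l+D_r)\le I(1)<0$.
\end{proof}

Let $\Pi$ be the map that sends the initial value $w^{\rm in}$ of $w_+$ on a loop to its final value $w^{\rm out}$.

\begin{lemma}\label{lem:second}
On every loop with $\Pi'=1$ we have $\Pi''<0$.
\end{lemma}

\begin{proof}
\emph{Variational identities.} Parametrise nearby orbits by $d=w_-(x_F)$. Put $\eta_\pm=\partial_dw_\pm>0$ and $\eta=\eta_++\eta_-$. By \eqref{arc},
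\[
(\log\eta_\pm)'=\delta g/w_\pm^2,\qquad (w_\pm\eta_\pm)'=\mp f\eta_\pm .
\]
The first identity and Lemma~\ref{lem:lower} give $\eta_-\to1$ on compact subsets of $(\bar l,\bar r)$. Near a tip, $w_\pm$ are smooth functions of $d$ and of the square root of the distance to the tip. So $\eta$ is integrable, and $w_+\eta_+$ and $w_-\eta_-$ have the same limit at the tip. For a cap cut at $\xi$, with signs as in \eqref{cap}, we obtain at $x=\xi$
\begin{equation}\label{flux}
w_+\eta_+=w_-\eta_-\,e^{\pm D(\xi)},\qquad w_-\eta_--w_+\eta_+=\pm\int f\eta\,dx .
\end{equation}
If $g\ne0$ on the cap, differentiating \eqref{cap} gives
\begin{equation}\label{dcap}
\delta\,\partial_dD(\xi)=\pm\phi(\xi)\eta(\xi)-\int\phi'\eta\,dx .
\end{equation}
The contribution of a vertical strip to the divergence integral has derivative
\begin{equation}\label{strip}
\int f\,\big(\eta_+/w_+^2+\eta_-/w_-^2\big)\,dx,
\end{equation}
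which is negative for strips in $[x_F,x_G]$. Finally, \eqref{flux} gives
\begin{equation}\label{Pi}
\log\Pi'=D_l+D_r+\log(w^{\rm in}/w^{\rm out}).
\end{equation}
The last term is $O(|\log\delta|)$ by \eqref{floor}. So $\Pi'=1$ implies $\delta(D_l+D_r)\to0$. By Lemma~\ref{lem:sdi}, either the loop has a head, or $\beta>1/8$ and $I(\bar u)=0$.

\emph{The left cap.} For fixed $\xi\in(\bar l,1)$, the proof of Lemma~\ref{lem:sdi} gives $D(\xi)\le-1/(C\delta)$. By \eqref{flux},
\[
\int_l^\xi f\eta\,dx\to F_0(\xi)-\bar y=\int_{\bar l}^\xi f_0\,dx .
\]
Thus the positive measures $f\eta\,dx$ converge weakly to $f_0\,dx$. Since $\phi'/f$ converges uniformly, $\int_l^\xi\phi'\eta\,dx\to\phi_0(\xi)-\phi_0(\bar l)$. By \eqref{flux} and \eqref{floor}, $\eta_+$ is exponentially small in $1/\delta$ on $[1-\rho,x_F]$. So \eqref{strip} is $O(1)$ on this strip. Using \eqref{dcap} with $\xi=1-\rho$, we conclude that
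\begin{equation}\label{left}
\delta\,\partial_dD_l\to\phi_0(\bar l)<0 .
\end{equation}
As $\Pi'=1$, both $\partial_dw^{\rm in}$ and $\partial_dw^{\rm out}$ are exponentially small. The derivative of the last term in \eqref{Pi} therefore tends to zero.

\emph{A right cap without a head.} Here $g>0$ and $f\le0$ on $[1+\rho,r]$, and $D(\xi)\ge1/(C\delta)$ for each fixed $\xi\in(1,\bar r)$. As before, \eqref{flux} shows that $|f|\eta\,dx$ converges weakly to $|f_0|\,dx$ on bounded intervals, and that $\eta(1+\rho)\to1$. The strip $[x_F,1+\rho]$ contributes negatively. If $\bar r<\infty$, \eqref{dcap} gives
\[
\limsup\delta\,\partial_dD_r\le-\phi_0(\bar r).
\]
Then $\limsup\delta\,\partial_d\log\Pi'\le\phi_0(\bar l)-\phi_0(\bar r)<0$, by Lemma~\ref{lem:alg}(ii).

If $\bar r=\infty$, we discard the part $x\ge M'\ge M$ of the integral in \eqref{dcap}, on which $\phi'>0$. This gives $\limsup\delta\,\partial_dD_r\le-\phi_0(M')$. The right side tends to $0$ as $M'\to\infty$, so \eqref{left} gives the claim.

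\emph{A right cap with a head.} By \eqref{left} it suffices to show that $\partial_dD_r\le0$. Cut at $x_G$, where $\phi=0$. The strip $[x_F,x_G]$ contributes negatively, so by \eqref{dcap} we need only that $\int\hat\phi'\eta\,dc\ge0$ over the remaining cap. If $\cm\le c_0$, this follows from Lemma~\ref{lem:far}(iii).

Otherwise let $\cm\to c_2\ge c_0$, and choose $c_1\in(0,c_0)$ with $\Psi(c_1)<\Psi(c_2)$. The part $c\le c_1$ of the integral is positive. For $c\in[c_1,c_2)$, \eqref{spike} gives $w_+\to R_0(c_2)-R_0(c)$, and hence $\eta_+(c)/\eta_+(c_1)\to1$. Also $w_-\le e^Q\zeta=O(\eps)$, so the divergence integral of the cap cut at $c$ tends to $-\infty$. Now \eqref{flux} gives
\[
\frac1{\eta_+(c_1)}\int_c^{\cm}\hat F'\eta\,dc\to R_0(c_2)-R_0(c).
\]
By weak convergence and Lemma~\ref{lem:far}(i),(ii),
\[
\frac\eps{\eta_+(c_1)}\int_{c_1}^{\cm}\hat\phi'\eta\,dc\to\Psi(c_2)-\Psi(c_1)>0 .
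\]

In all cases $\partial_d\log\Pi'<0$. Since $w^{\rm in}$ increases with $d$, this means $\Pi''<0$.
\end{proof}

\begin{proposition}\label{prop:outer}
A large periodic orbit with multiplier at most one is the outermost periodic orbit.
\end{proposition}

\begin{proof}
Let $\Gamma_1$ be such an orbit, and suppose that $\Gamma_2$ encloses it. By Lemma~\ref{lem:sdi}(ii), either $\beta>1/8$ or $\Gamma_1$ has a head. In both cases $\Gamma_1$ encloses all equilibria.

Let $\Sigma$ be the segment of $\{x=x_F,\ y>F\}$ between the two orbits. An upper arc starting on $\Sigma$ ends at a right tip. By Lemma~\ref{lem:lower}, the following lower arc ends at a left tip with $\bar l<1$. The next upper arc cannot end while $g<0$, and afterwards it lies above $\Gamma_1$, so it returns to $\Sigma$. Thus $\Pi$ is defined and smooth on all of $\Sigma$, and fixes both endpoints.

At the inner endpoint $\Pi'\le1$. By Lemma~\ref{lem:second}, $\Pi'<1$ on the rest of $\Sigma$. So $\Pi$ cannot fix the outer endpoint, a contradiction.
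\end{proof}

\subsection{Proof of Theorem \ref{thm:count}}

\emph{Upper bounds.} We prove (i), together with uniqueness when $g_F<0$. Sections~\ref{sec:below} and~\ref{sec:above} cover the limits with $\Theta\neq1$. For $\Theta=1$ there are three cases.

\emph{Case 1: $L<0$.} By \eqref{E} and Lemma~\ref{lem:small}, small orbits are hyperbolic and repelling. By Proposition~\ref{prop:outer}, the same is then true of every periodic orbit enclosed by another. Suppose that there are three periodic orbits. The closed annulus between the inner two is invariant and does not contain $q$. All its equilibria have positive trace, and all its periodic orbits are hyperbolic and repelling. This contradicts Lemma~\ref{lem:ae}. If $g_F<0$ and there are two periodic orbits, the same argument applies to the disc bounded by the inner one.

\emph{Case 2: $L>0$, or $L=0$ and $g_F\le0$.} By \eqref{E}, $E$ has at most one zero in $(0,s_0)$, at which it changes from negative to positive. By Lemmas~\ref{lem:small} and~\ref{lem:sdi}, all periodic orbits are hyperbolic and attracting. Since $\beta>1/8$, the only equilibrium is $q$. As in Section~\ref{sec:above}, there is at most one periodic orbit.

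\emph{Case 3: $L=0$ and $g_F>0$.} We use the following theorem of Dumortier and Roussarie \cite{DR09}. The Chebyshev property on which it relies is proved in \cite{FTV,LL}, and \cite{DHJR} gives the formulation in these coordinates.
\begin{quote}
Let $\dot X=Y-X^2$, $\dot Y=-\varepsilon G(X,\lambda)$ be an analytic family, with $G(0,\lambda_0)=0$ and $G_X(0,\lambda_0)>0$. Suppose that $G(X,\lambda_0)+G(-X,\lambda_0)$ vanishes to order exactly four at $X=0$. Then some neighbourhood of the origin contains at most two limit cycles, for all small $\varepsilon>0$ and all $\lambda$ near $\lambda_0$.
\end{quote}
Apply this to \eqref{lienard} with $F$ replaced by $F+\nu g$, taking $\lambda=(\theta,\delta,\nu)$ with $\nu$ near $0$, and $\varepsilon=\delta$. The normal form is \eqref{morse} with the signs of $X$ and $Y$ reversed. The order condition holds because $\Phi(0)=0<\Phi'(0)$. We may assume that $\rho$ was chosen so that small orbits lie in the interior of the resulting neighbourhood.

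For $\nu=0$ the only equilibrium is the sink $q$. The periodic orbits stay away from it and are finite in number, since the return map is analytic. At most two are small. By Lemma~\ref{lem:sdi} and Proposition~\ref{prop:outer} at most one is large, and it is attracting and outermost.

Suppose that there are three. The outward displacement of the return map is negative just inside the innermost orbit, since $q$ is a sink. It is positive just inside the outermost orbit. So it changes sign at exactly one of the two small orbits, and the other is semistable. The determinant formed by the vector field and its $\nu$-derivative is $-\delta g^2$. Hence the displacement has a nonzero $\nu$-derivative at each periodic orbit. For small $\nu$ of the appropriate sign, the semistable orbit splits into two, while the sign change persists. This gives three limit cycles in the neighbourhood, contradicting the quoted theorem.

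\emph{Existence and attraction.} By \eqref{gF}, the inequalities in (ii) and (iii) imply $g_F<0$ and $g_F>0$ respectively, if $C_0$ is large. If $g_F<0$, all equilibria have positive trace. By Lemma~\ref{lem:ae} a periodic orbit exists, and being unique it attracts almost every point.

If the non-existence statement in (iii) failed for every $C_0$, there would be periodic orbits along a sequence with $(1-\Theta(\theta_j))/\delta_j\to\infty$. This contradicts Section~\ref{sec:below} or Lemma~\ref{lem:none}, according to the limit of $\Theta(\theta_j)$. By Lemma~\ref{lem:ae}, almost every $\omega$-limit set then contains the sink $q$, and so equals $\{q\}$.

If $q$ is the only equilibrium, it has index one. In (ii) it also has positive trace, so it is a repelling node or focus. The statement about every point then follows, in both (ii) and (iii), from the Poincar\'e--Bendixson theorem.

\emph{Sharpness.} Let $\Theta=1$ and $L<0$, and vary $p$. Since $\Theta$ is proportional to $p^2$, the implicit function theorem shows that $g_F$ decreases through zero at a value $p_H$ within $O(\delta)$ of the given one. Fix a small $\eps$. For $p\ge p_H$ close to $p_H$, \eqref{E} gives $E<0$ on $(0,s_0)$, so there is no small periodic orbit.

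At $p_H$ the eigenvalues of $q$ are nonzero and purely imaginary. The return map about $q$ is therefore defined on a short segment of fixed length for all nearby $p$. For $p>p_H$ the equilibrium is repelling, so the displacement is positive on this segment. At $p_H$ it is nonnegative by continuity, and hence positive, as there is no small periodic orbit.

For $p$ slightly below $p_H$, the orbit through the end of the segment thus still returns further out, while $q$ is a sink. One turn of this orbit, closed up along the transversal, bounds a backward invariant disc. By the Poincar\'e--Bendixson theorem the disc contains a periodic orbit. Its complement in $\mathcal B$ is forward invariant and contains only equilibria with positive trace. By Lemma~\ref{lem:ae} it contains a second periodic orbit, and by (i) there are exactly two. \qed

\end{document}
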